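\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{asmp}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vt}{\vartheta}
\newcommand{\bJ}{\bar J}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\title{Asymptotic Optimal Tracking:\\ Fluctuations of Feedback Strategies}
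\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Rosenbaum and Tankov showed that the normalized cost of an admissible feedback strategy for tracking an It\^o process converges in probability as intervention costs vanish. We identify the next term. When the strategy is driven by an It\^o parameter, the error satisfies a stable functional central limit theorem, with an explicit bias and a positive variance. This holds in every dimension and for every bounded connected domain, with no regularity of the boundary and no admissibility condition. For fixed costs and a quadratic penalty, the ellipsoid strategy is optimal at second order among all impulse strategies. We also make the first-order convergence almost sure, and find the sharp rate for H\"older coefficients.

\medskip
\textbf{Key words:} Tracking problem, feedback strategies, stable convergence, irregular domains
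\end{abstract}

\section{Introduction}

An agent wishes to stay close to an $\R^d$-valued target
\[
dX^\circ_t=b_t\,dt+\sqrt{a_t}\,dW_t,\qquad X^\circ_0=0,
\]
given on a space $(\Omega,\cF,(\cF_t),\bP)$ with the usual conditions. The process $W$ is a Brownian motion, $b$ and $a$ are progressively measurable, and $a_t$ is positive definite. She chooses a speed $u_t$ and makes jumps $\xi_j$ at stopping times $\tau_j\uparrow\infty$, so that her deviation from the target is
\[
X_t=-X^\circ_t+\int_0^tu_s\,ds+\sum_{0<\tau_j\le t}\xi_j .
\]
We work in the small-cost framework of \cite{CRT1,CRT2}. With $\eta=\varepsilon^\beta\to0$, the cost up to time $t\le T$ is
\[
J_t=\int_0^t\big(r_sD(X_s)+\eta^{\zeta_D+\zeta_Q}l_sQ(u_s)\big)ds
+\sum_{0<\tau_j\le t}\big(\eta^{\zeta_D+2}k_{\tau_j}F(\xi_j)+\eta^{\zeta_D+1}h_{\tau_j}P(\xi_j)\big).
\]
The weights $r,l,k,h$ are nonnegative processes. The functions $D,Q,F,P$ are nonnegative and positively homogeneous, of degrees $\zeta_D>0$, $\zeta_Q>1$, $0$ and $1$. The normalized cost is $\bJ=\eta^{-\zeta_D}J$.

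Cai, Rosenbaum and Tankov gave an asymptotic lower bound for $\bJ_T$ in \cite{CRT1}. In \cite{CRT2} they studied feedback strategies, which confine $X/\eta$ to a moving domain. Their Theorem~2.1 states that $\bJ_T$ converges in probability to an integral of ergodic costs. It requires a potential function and a uniqueness property called separability, which they verify for $C^{2+\alpha}$ domains. It gives no rate.

Central limit theorems are known in related problems. Fukasawa \cite{Fuk} treats discretization errors along stopping times in dimension one. Gobet, Landon and Stazhynski \cite{GLS} treat them in several dimensions, for exit times from piecewise smooth random domains. The closest result is that of Cai and Fukasawa \cite{CF}, on the hedging error of regular and singular controls in a symmetric one-dimensional band. Gobet and Landon \cite{GL} obtain almost sure first-order results for ellipsoids. The recent papers \cite{NV,Aut} concern the leading order of the optimal cost for more general targets.

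The purpose of this paper is to describe the error in the theorem of \cite{CRT2}.
\begin{itemize}
\item The convergence is uniform in time, and almost sure along sequences with $\eta_n^2\log n\to0$. No potential is needed, and $a,b,r,l$ need only be integrable (Theorem~\ref{th:as}).
\item For strategies driven by an It\^o parameter, the error divided by $\eta$ converges stably to an explicit nondegenerate limit. The domain is an arbitrary bounded connected open set, and separability may fail (Theorem~\ref{th:clt}, our main result).
\item For fixed costs and a quadratic penalty, no impulse strategy improves on the fluctuations of the ellipsoid strategy of \cite{CRT2} (Theorem~\ref{th:opt}).
\end{itemize}
Section~\ref{sec:ext} gives the sharp rate for H\"older coefficients and covers singular control.

We use the classical corrector method of averaging theory, see \cite{PV,CF}. The difficulty is that on an irregular domain the second space derivatives of the corrector need not be integrable, and they appear as soon as the domain moves. We pull the problem back to a fixed domain, as in shape calculus \cite{HP}, and treat the covariations of the motion of the domain as extra parameters of the elliptic operator. Second space derivatives then occur only through the equation. Everything else is controlled by energy estimates, which do not see the boundary, and by an occupation estimate in the spirit of \cite{SV}.

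\emph{Notation.} Smooth means $C^\infty$. An It\^o process is a continuous semimartingale whose finite variation part and bracket have locally bounded densities. We write $\pi(\psi)=\int\psi\,d\pi$, and $A:B=\Tr(A^TB)$ for matrices. The process $W'$ is a Brownian motion independent of $\cF$, on an extension of the space. The letter $C$ denotes constants that do not depend on $\eta$.

\section{Combined regular and impulse control}

\subsection{Feedback strategies}

Following \cite{CRT2}, a \emph{rule} is a progressively measurable triplet $(U_t,G_t,\xi_t)$. Here $G_t$ is a bounded open set with $0\in G_0$, $U_t:\overline G_t\to\R^d$ is a speed, and $\xi_t:\partial G_t\to\R^d$ is a jump with $x+\xi_t(x)\in G_t$. Under the associated strategy, $Z=X/\eta$ stays in $\overline G_t$ and solves
\begin{equation}\label{eq:Z}
Z_t=-\eta^{-1}X^\circ_t+\eta^{-2}\int_0^tU_s(Z_s)\,ds+\sum_{0<\tau_j\le t}\xi_{\tau_j}(Z_{\tau_j-}),
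\end{equation}
where the $\tau_j$ are the successive times at which it reaches the boundary. By homogeneity,
\begin{equation}\label{eq:J}
\bJ_t=\int_0^tf_s(Z_s)\,ds+\eta^2\sum_{0<\tau_j\le t}g_{\tau_j}(Z_{\tau_j-}),
\end{equation}
with $f_t=r_tD+l_tQ\circ U_t$ and $g_t=k_tF\circ\xi_t+h_tP\circ\xi_t$. The limit theorems below use only the regularity of $f$ and $g$, so they also hold term by term. The next assumption follows from the Hausdorff continuity required in \cite{CRT2}.

\begin{asmp}\label{as:cont}
Almost surely, the sets $\{(t,x):t\le T,\ x\in\overline G_t\}$ and $\{(t,x):t\le T,\ x\in\partial G_t\}$ are compact, $U$ is continuous on the first, and $\xi$ is continuous on the second.
\end{asmp}

\begin{lem}\label{lem:exist}
Under Assumption~\ref{as:cont}, the jump times do not accumulate in $[0,T]$.
\end{lem}
\begin{proof}
Suppose that $\tau_j\uparrow t\le T$. The limit points of $Z_{\tau_j-}$ lie in $\partial G_t$, and those of $Z_{\tau_j}$ lie in $G_t$. But $Z_{\tau_{j+1}-}-Z_{\tau_j}\to0$, because $X^\circ$ is continuous and $U$ is bounded.
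\end{proof}

\subsection{Asymptotic performance}

Let $A_t=\frac12a_t:\nabla^2+U_t\cdot\nabla$. The rule is \emph{separable} at time $t$ if there is exactly one pair $(\pi_t,\nu_t)$, consisting of a probability on $\overline G_t$ and a finite measure on $\partial G_t$, such that
\begin{equation}\label{eq:LP}
\pi_t(A_tV)+\int\big(V(x+\xi_t(x))-V(x)\big)\nu_t(dx)=0\qquad\text{for all }V\in C^2_c(\R^d).
\end{equation}

\begin{theo}[Almost sure performance]\label{th:as}
Let Assumption~\ref{as:cont} hold and let the strategy exist. Suppose that $D$ and $Q$ are continuous and that, almost surely, $\int_0^T(|a|+|b|+r+l)\,dt<\infty$, the rule is separable for almost every $t$, and $(t,x)\mapsto g_t(x)$ is bounded and $\nu_t(dx)dt$-almost everywhere continuous. Then
\[
\sup_{t\le T}\Big|\bJ_t-\int_0^t\big(\pi_s(f_s)+\nu_s(g_s)\big)ds\Big|\to0
\]
almost surely along every sequence with $\eta_n^2\log n\to0$, and hence in probability as $\eta\to0$.
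\end{theo}

Continuity of the costs is also used in the proof of \cite[Theorem 2.1]{CRT2}. A rate requires more regularity in time, as Theorem~\ref{th:rough} will show.

\subsection{Fluctuations}

\begin{asmp}\label{as:par}
There are a continuous adapted process $\theta$ with values in an open set $\Theta\subset\R^m$, and a bounded connected open set $G\subset\R^d$, with the following properties.
\begin{enumerate}
\item (Rule.) $G_t=G_{\theta_t}$, where $G_\theta=\Phi(\theta,G)$, the map $\Phi$ is smooth, and each $\Phi(\theta,\cdot)$ is a diffeomorphism of $\R^d$. Moreover $a_t=a(\theta_t)$, $U_t=U(\theta_t,\cdot)$ and $\xi_t=\xi(\theta_t,\cdot)$ for smooth $a,U,\xi$, where $a(\theta)$ is positive definite and $x+\xi(\theta,x)\in G_\theta$ for $x\in\partial G_\theta$.
\item (Costs.) $f_t=f(\theta_t,\cdot)$, and $g_t=g(\theta_t,\cdot)$ on $\partial G_t$. The function $g$ is $C^1$. The function $f(\theta,\Phi(\theta,y))$ and its first derivatives in $\theta$ are continuous.
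\item (Dynamics.) The drift $b$ is locally bounded. The process $\theta$ and the densities $\kappa^{ij}_t=d\br{\theta^i,X^{\circ j}}_t/dt$ and $\lambda_t=d\br{\theta}_t/dt$ are It\^o processes.
\end{enumerate}
\end{asmp}

Nothing is assumed about $\partial G$, and the model need not be Markovian. If the weights are components of $\theta$, condition 2 holds when $D,Q$ are $C^1$ and $F,P$ are $C^1$ away from the origin. The strategy exists and is unique, by Lemma~\ref{lem:exist} and the smoothness of $U$.

Fix $\theta$. Under $\E^x$, let $\overline X$ be the diffusion with generator $A_\theta=\frac12a(\theta):\nabla^2+U(\theta,\cdot)\cdot\nabla$ started at $x\in G_\theta$. Let $\tau$ be its exit time from $G_\theta$, and let $\Pi(x,\cdot)$ be the law of the landing point $\overline X_\tau+\xi(\theta,\overline X_\tau)$. Restarting at the landing point defines the \emph{frozen model}, a diffusion with jumps from the boundary as in \cite{GK,BP}.

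\begin{lem}\label{lem:frozen}
The kernel $\Pi$ has a unique invariant law $\fm$. Put
\[
\pi(\psi)=\frac{\E^\fm\int_0^\tau\psi(\overline X_s)ds}{\E^\fm\tau},\qquad
\nu(\psi)=\frac{\E^\fm\psi(\overline X_\tau)}{\E^\fm\tau},\qquad c(\theta)=\pi(f)+\nu(g).
\]
There is a bounded function $\varphi=\varphi(\theta,\cdot)$ on $G_\theta$, unique up to a constant, such that
\begin{equation}\label{eq:corr}
\varphi(x)=\E^x\Big[\int_0^\tau(f-c)(\overline X_s)\,ds+g(\overline X_\tau)\Big]+\Pi\varphi(x).
\end{equation}
\end{lem}
\begin{proof}
The landing points lie in a compact set $K\subset G_\theta$. For a Borel set $E$, the function $\Pi(\cdot,E)$ is nonnegative and $A_\theta$-harmonic. Harnack's inequality gives $\Pi(x,\cdot)\ge\delta\,\Pi(x_0,\cdot)$ for $x,x_0\in K$, with $\delta>0$ locally uniformly in $\theta$. So $\Pi$ contracts oscillations on $K$ by the factor $1-\delta$, which gives $\fm$ and the uniqueness of $\varphi$. The first term $\varphi_0$ on the right of \eqref{eq:corr} is bounded, and $\fm(\varphi_0)=0$. Take $\varphi=\sum_{n\ge0}\Pi^n\varphi_0$.
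\end{proof}

By Dynkin's formula, $(\pi,\nu)$ solves \eqref{eq:LP}. It is therefore the pair of \cite{CRT2} whenever the rule is separable. We call $\varphi$ the \emph{corrector}.

We need to apply $\pi$ to a function that may not be integrable near the boundary. Let $R:H^{-1}(G_\theta)\to H^1_0(G_\theta)$ be the inverse of $-A_\theta$. If $\psi\in H^{-1}(G_\theta)\cap L^p_{\rm loc}(G_\theta)$ with $p>d$, then $R\psi$ is continuous in $G_\theta$, and we set
\begin{equation}\label{eq:ext}
\pi(\psi)=\fm(R\psi)/\fm(R1).
\end{equation}
This is the usual integral if $\psi$ is also in $L^2(G_\theta)$. We shall see that $\partial_\theta\varphi\in L^2(G_\theta)$, and that the following functions of $\theta$ are well defined and locally bounded:
\[
\alpha=\pi(\nabla\varphi),\qquad \Lambda_{ij}=\pi(\partial_{x_j}\partial_{\theta_i}\varphi),\qquad
v=\pi\big((\nabla\varphi-\alpha)^Ta\,(\nabla\varphi-\alpha)\big).
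\]

\begin{theo}[Fluctuations for combined regular and impulse control]\label{th:clt}
Under Assumption~\ref{as:par}, as $\eta\to0$,
\begin{equation}\label{eq:clt}
\frac1\eta\Big(\bJ_t-\int_0^tc(\theta_s)\,ds\Big)\longrightarrow
-\int_0^t\alpha(\theta_s)\cdot dX^\circ_s-\int_0^t\Lambda(\theta_s):d\br{\theta,X^\circ}_s+\int_0^t\sqrt{v(\theta_s)}\,dW'_s
\end{equation}
stably in law in $D([0,T])$. If $g(\theta,\cdot)>0$ on $\partial G_\theta$, then $v(\theta)>0$.
\end{theo}

Thus, whenever jumps are costly, the error is of exact order $\eta=\varepsilon^\beta$. If $G_\theta=-G_\theta$, $U,\xi$ are odd and $f,g$ are even, then $\varphi$ is even and $\alpha=\Lambda=0$.

\begin{ex}
Let $d=1$, $a=1$, $U=0$, $G_\theta=(\theta-1,\theta+1)$ and $\xi=\theta-x$. With $f=0$ and $g=1$, the cost counts the jumps. Here $c=1$ and $\varphi=(x-\theta)^2$, so the limit in \eqref{eq:clt} is $2\br{\theta,X^\circ}_t+\sqrt{2/3}\,W'_t$. The bias comes from the correlation between the band and the target.
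\end{ex}

\begin{ex}
Let $G$ be the unit disc minus the segment $[\frac12,1)\times\{0\}$, with $U=0$ and $\xi=-x$. The stationary pair of the full disc also solves \eqref{eq:LP}, and it differs from $(\pi,\nu)$ because $\nu$ charges the segment. This rule is not separable, so even its first-order limit lies outside \cite{CRT2}. Theorem~\ref{th:clt} applies to it, and equally to domains with cusps, irregular points or a fractal boundary.
\end{ex}

\subsection{Second-order optimality}

Let $D(x)=x^T\Sigma x$ with $\Sigma$ positive definite, $F=1$ and $P=0$, with no regular control. Put $\theta=(a,r,k)$ with $r,k>0$. By \cite[Lemma 3.1]{GL}, the equation
\begin{equation}\label{eq:B}
2BaB+\Tr(aB)\,B=2(r/k)\,\Sigma
\end{equation}
has a unique positive definite solution $B=B(\theta)$. The \emph{ellipsoid strategy} has $G_\theta=\{x:x^TBx<2\}$ and $\xi=-x$. It is shown in \cite{CRT2} to be optimal at first order, with cost rate $I(\theta)=k\Tr(aB)$. Its variance is
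\[
v(\theta)=k^2\,\pi\big((2-x^TBx)^2\,x^TBaBx\big)>0 .
\]

\begin{theo}[Second-order optimality for fixed costs]\label{th:opt}
Let $\theta$ be an It\^o process and let $b$ be locally bounded. For every family of impulse strategies indexed by $\eta$, every $E\in\cF$ and every $z\in\R$,
\[
\limsup_{\eta\to0}\bP\Big[E\cap\Big\{\bJ_T\le\int_0^TI(\theta_t)\,dt+\eta z\Big\}\Big]
\le\bP\Big[E\cap\Big\{\int_0^T\sqrt{v(\theta_t)}\,dW'_t\le z\Big\}\Big].
\]
For the ellipsoid strategy, the limit exists and equality holds.
\end{theo}

The competing strategies need not be of feedback form, and no integrability is asked of them.

\section{Extensions}\label{sec:ext}

\subsection{Rough coefficients}

\begin{theo}[Rate for H\"older parameters]\label{th:rough}
Let conditions 1 and 2 of Assumption~\ref{as:par} hold, with $\partial G$, $f$ and $g$ smooth. Let $b$ be locally bounded, and let $\theta$ have $H$-H\"older paths, $0<H\le1$. Then
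\[
\sup_{t\le T}\Big|\bJ_t-\int_0^tc(\theta_s)\,ds\Big|=O_\bP\big(\eta^{\min(1,2H)}\big).
\]
For no $H$ can $O_\bP$ be replaced by $o_\bP$ in this statement.
\end{theo}

\subsection{Combined regular and singular control}

Replace the sum in \eqref{eq:Z} by $\eta^{-2}\int_0^t\gamma_s\,dL_s$, and the jump cost in \eqref{eq:J} by $\int_0^th_sP(\gamma_s)\,dL_s$. Here $L$ is continuous and nondecreasing, and $(Z_t,\gamma_t)\in\Gamma_t$ for $dL$-almost every $t$, where $\Gamma_t$ is a set of pairs $(x,\gamma)$ with $x\in\partial G_t$ and $\gamma\ne0$. This is the setting of \cite[Section 3.1]{CRT2}, and as there we assume that the strategy exists. In \eqref{eq:LP}, the measure $\nu_t$ now lives on $\Gamma_t$ and its integrand is $\gamma\cdot\nabla V(x)$. We put $g_t=h_tP(\gamma)$.

\begin{theo}[Performance and fluctuations for singular control]\label{th:sing}
\begin{enumerate}
\item Theorem~\ref{th:as} holds in this setting if the condition on $\xi$ is replaced by the compactness of $\{(t,x,\gamma):t\le T,\ (x,\gamma)\in\Gamma_t\}$, and the rule is separable for every $t$.
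\item Let $a,U,G_t$ be as in Assumption~\ref{as:par}, with $\partial G$ smooth, $\theta$ an It\^o process and $b$ locally bounded. Let $\Gamma_t$ be the graph of a smooth field $\gamma(\theta_t,\cdot)$ pointing strictly inwards, and let $f,g$ be smooth functions of $(\theta,x)$. Then \eqref{eq:clt} holds, where $\pi$ is the stationary law of the frozen reflected diffusion and $(\varphi,c)$ solves $A_\theta\varphi+f=c$ in $G_\theta$, $\gamma\cdot\nabla\varphi+g=0$ on $\partial G_\theta$.
\end{enumerate}
\end{theo}

\begin{rmk}
Some cases remain open. In dimension $d\ge2$, Theorem~\ref{th:clt} does not in general cover $P(\xi)=\sum_iP_i|\xi^i|$ or coordinatewise fixed costs, since $g$ is then not $C^1$. We prove second-order optimality only for the costs of Theorem~\ref{th:opt}. We do not treat purely regular control on an unbounded domain.
\end{rmk}

\section{Proofs}

We use standard facts from \cite{GT} about uniformly elliptic operators with smooth coefficients and no zero-order term. The Dirichlet problem is uniquely solvable in $H^1_0$ of any bounded open set \cite[Theorem 8.3]{GT}. The Harnack, $W^{2,p}$ and Schauder estimates hold in the interior, and the last two hold globally on smooth domains. We also use the following case of \cite[Theorem IX.7.3]{JS}.

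\textbf{(S)} \emph{Let $M^\eta$ be continuous square-integrable martingales null at $0$. Suppose that $\br{M^\eta}_t\to\int_0^tv_s\,ds$ and $\br{M^\eta,N}_t\to0$ in probability, for every $t$ and every bounded martingale $N$. Then $M^\eta\to\int_0^\cdot\sqrt{v_s}\,dW'_s$ stably in law.}

\paragraph{Proof of Theorem~\ref{th:as}}
We use occupation measures, as in \cite{CRT2}, but argue path by path. Let $\mathcal D$ be a countable subset of $C^2_c(\R^d)$, dense for the $C^2$ norm. For $V\in\mathcal D$, It\^o's formula gives
\begin{equation}\label{eq:test}
\int_s^tA_uV(Z_u)\,du+\eta^2\sum_{s<\tau_j\le t}\Delta V(Z)_{\tau_j}
=\eta^2\big(V(Z_t)-V(Z_s)\big)+\eta\int_s^t\nabla V(Z_u)\cdot dX^\circ_u ,
\end{equation}
where $\Delta$ denotes a jump. On the event $\{\int_0^T|a|\,dt\le C\}$, the martingale part of the last term exceeds $\delta$ somewhere with probability at most $2\exp(-\delta^2/(C_V\eta^2))$. This is summable along $\eta_n$. So almost surely the right side tends to $0$, uniformly in $s,t$, for all $V\in\mathcal D$. Fix such an outcome, and define
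\[
\pi^n=\delta_{Z_t}(dx)\,dt,\qquad \nu^n=\eta_n^2\sum_j\delta_{(\tau_j,Z_{\tau_j-})}.
\]

For each $t_0$, the set $\partial G_{t_0}$ and its image under $x\mapsto x+\xi_{t_0}(x)$ are disjoint and compact. By Assumption~\ref{as:cont}, some $V\in\mathcal D$ therefore satisfies $V(x+\xi_t(x))-V(x)\le-1$ for all $t$ near $t_0$ and $x\in\partial G_t$. Finitely many such neighbourhoods cover $[0,T]$, so \eqref{eq:test} gives
\begin{equation}\label{eq:mass}
\limsup_n\nu^n([s,t]\times\R^d)\le C\int_s^t(1+|a_u|)\,du,\qquad s\le t,
\end{equation}
with $C$ depending on the outcome. Hence $(\pi^n,\nu^n)$ is relatively compact. Each limit point has the form $(\pi'_t(dx)dt,\nu'_t(dx)dt)$, where $\pi'_t$ is a probability on $\overline G_t$ and $\nu'_t$ is carried by $\partial G_t$.

The time marginal of every $\pi^n$ is Lebesgue measure. We may thus approximate $a$ in $L^1$ by continuous functions and pass to the limit in \eqref{eq:test}. It follows that $(\pi'_t,\nu'_t)$ solves \eqref{eq:LP} for almost every $t$. By separability it equals $(\pi_t,\nu_t)$, and the whole sequence converges. Approximating $r$ and $l$ in the same way gives the convergence of $\bJ_t$ for each $t$. It is uniform because $\bJ$ is monotone and the limit is continuous. \qed

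\paragraph{Proof of Theorem~\ref{th:clt}}
The proof has seven steps.

\emph{Step 1: reduction to a fixed domain.}
Let $\Psi(\theta,\cdot)$ be the inverse of $\Phi(\theta,\cdot)$ and put $Y_t=\Psi(\theta_t,Z_t)$. This process lives in $G$. It jumps from $y\in\partial G$ to $\ell(\theta_t,y)\in G$, where $\ell$ is smooth. We regard $f$, $g$, $\pi$, $\nu$ and the derivatives $\Psi_x,\Psi_\theta,\dots$ as objects in the variables $(\theta,y)$. In Steps 1--6, $\nabla$ acts on $y$.

For an extended parameter $\vt=(\theta,\kappa,\lambda)$, define
\[
\cL_\vt=\tfrac12\big(\Psi_xa\Psi_x^T-\Psi_\theta\kappa\Psi_x^T-\Psi_x\kappa^T\Psi_\theta^T+\Psi_\theta\lambda\Psi_\theta^T\big):\nabla^2+(A_\theta\Psi)\cdot\nabla .
\]
We identify $\theta$ with $(\theta,0,0)$. Then $\cL_\theta$ is the operator $A_\theta$ in the coordinates $y$. Set
\[
\vt_t=(\theta_t,\eta\kappa_t,\eta^2\lambda_t).
\]
With this choice, the matrix in parentheses is \emph{exactly} $\eta^2\,d\br Y_t/dt$.

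By localization, it suffices to work up to a stopping time $T'\le T$ before which $\theta$ stays in a compact set, and $b,\kappa,\lambda$ and the densities of the characteristics of $(\theta,\kappa,\lambda)$ are bounded. We may also assume that $Y_0$ lies in a fixed compact subset of $G$. For small $\eta$, the process $\vt$ stays in a product $\cK$ of that compact set of values of $\theta$ and a small closed ball. On a relatively compact neighbourhood $\cK'$ of $\cK$, the operator $\cL_\vt$ is uniformly elliptic on a ball $\mathbb B\supset\overline G$. After $T'$ we freeze $\vt$, and let $Y$ continue for ever as the diffusion with generator $\eta^{-2}\cL_{\vt}$, driven by $W$, with the same jumps.

Choose a compact set $K\subset G$ containing $Y_0$ and all landing points for parameters in $\cK'$. Choose smooth connected open sets
\[
K\subset O\Subset G^1\Subset G^2\Subset\cdots,\qquad \bigcup\nolimits_iG^i=G .
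\]
For a function $u$ on $O$, we write $u\circ\ell$ for the composition multiplied by a fixed smooth cutoff, equal to $1$ on $\partial G$ and supported where $\ell\in O$. For functions $u(\vt,y)$ and $\rho(y)$, put
\[
u^*(y)=\sup_{\vt\in\cK}\big(|\nabla u|+|\partial_\vt u|+|\partial_\vt\nabla u|+|\partial_\vt^2u|\big),\qquad
[\rho]_p=\|\rho\|_{L^p(G)}+\sup_O|\rho| .
\]
Between jumps, It\^o's formula for a smooth $u$ reads
\begin{equation}\label{eq:ito}
\eta^2\,du(\vt_t,Y_t)=\cL_{\vt_t}u\,dt+\eta\,\cE_tu\,dt+\eta\,dM^u_t,\qquad|\cE_tu|\le Cu^*(Y_t),
\end{equation}
where $M^u$ is a local martingale. Before $T'$ we have, more precisely,
\begin{align}
\cE_tu&=-\nabla u\cdot\Psi_xb_t-\sum_{i,j}\kappa^{ij}_t\big(\nabla u\cdot\Psi_{\theta_ix_j}+\partial_{\theta_i}\nabla u\cdot\Psi_{x_j}\big)+O(\eta)\,u^*(Y_t),\label{eq:E}\\
dM^u_t&=-\nabla u\cdot\Psi_x\sqrt{a_t}\,dW_t+\eta\,dN^u_t,\qquad d\br{N^u}_t\le C\big(|\nabla u|^2+|\partial_\vt u|^2\big)dt.\label{eq:M}
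\end{align}
Note that $\nabla^2u$ occurs only in $\cL u$.

\emph{Step 2: the Dirichlet problem.}
For $\psi,\chi$ smooth on $\cK'\times\overline{\mathbb B}$, define
\[
S(\psi,\chi)(\vt,y)=\E^y_\vt\Big[\int_0^\tau\psi(\vt,\overline Y_s)\,ds+\chi(\vt,\overline Y_\tau)\Big],\qquad w=S(1,0),
\]
where $\overline Y$ has generator $\cL_\vt$ and $\tau$ is its exit time from $G$. Let $R=(-\cL_\vt)^{-1}:H^{-1}(G)\to H^1_0(G)$.

\begin{lem}\label{lem:dir}
The function $u=S(\psi,\chi)$ equals $\chi+R(\psi+\cL\chi)$. It is smooth on $\cK'\times G$, solves $\cL u=-\psi$, and satisfies $|u-\chi|\le Cw$ on $\cK\times G$. For some $p>2$, the quantity
\[
\sup_{\cK\times G}|u|+[u^*]_2+\big[\sup\nolimits_{\cK}|\partial_\vt u|\big]_p
\]
is finite. If $\psi$ and $\chi$ do not depend on $\vt$, it is at most $C(\|\psi\|_\infty+\|\chi\|_{C^1})$. The same holds for each $G^i$ in place of $G$, with $C$ independent of $i$.
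\end{lem}
\begin{proof}
The map $\vt\mapsto\cL_\vt$ is smooth in the operator norm from $H^1_0$ to $H^{-1}$, hence so is its inverse $R$. Let $R_i$ be the inverse on $G^i$. By the maximum principle, $0\le R_i\le R$ on nonnegative functions, so the $R_i$ are uniformly bounded on $L^2$. For large $\mu$, the operators $R_i^\mu=(\mu-\cL)^{-1}$ are uniformly bounded from $H^{-1}$ to $H^1_0$, by G\aa rding's inequality. The identity $R_i=R_i^\mu+\mu R_iR_i^\mu$ bounds $R_i$ from $H^{-1}$ to $L^2$, and G\aa rding's inequality then bounds it into $H_0^1$. The derivatives of $R_i$ in $\vt$ are therefore bounded uniformly as well.

On $G^i$ the formula for $u$ is Dynkin's formula. It passes to the limit, because the exit times increase to $\tau$ and $R_i\to R$ weakly. It gives $|u-\chi|\le Cw$. Also $w$ is bounded, since $\cL e^{Cy_1}\ge1$ on $\mathbb B$ for large $C$.

Every derivative $\partial_\vt^k(u-\chi)$ is thus bounded in $H^1_0(G)$, which embeds in $L^p$ for some $p>2$. Interior $W^{2,q}$ estimates with $q>d$, applied successively to the differentiated equations, bound $\partial_\vt^ku$ in $C^1(\overline O)$. If the data do not depend on $\vt$, these bounds use only $\|\psi\|_\infty$ and $\|\chi\|_{C^1}$, because $\|\cL\chi\|_{H^{-1}}\le C\|\chi\|_{C^1}$. Finally, Sobolev's inequality in the parameter gives
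\begin{equation}\label{eq:sob}
\sup_{\vt\in\cK}|u(\vt,y)|\le C\sum_{k\le\dim\cK'}\int_{\cK''}|\partial_\vt^ku(\vt,y)|\,d\vt
\end{equation}
for an open set $\cK''$ with $\cK\subset\cK''\Subset\cK'$. Apply this to the derivatives of $u$ and use Minkowski's inequality.
\end{proof}

\emph{Step 3: an occupation estimate.}
Put $\tau_0=0$, $\E_n=\E[\,\cdot\,|\cF_{\tau_n}]$, $\delta_n=\eta^{-2}(\tau_{n+1}-\tau_n)$ and $\cN=\#\{n\ge0:\tau_n\le T\}$.

\begin{lem}\label{lem:occ}
For small $\eta$, we have $\eta^2\E\cN\le C$ and $\E_n\delta_n^2\le C$. For every $p>1$ and every lower semicontinuous $\rho\ge0$ on $G$,
\begin{equation}\label{eq:occ}
\E_n\Big[\eta^{-2}\int_{\tau_n}^{\tau_{n+1}}\rho(Y_t)\,dt\Big]\le C_p[\rho]_p,\qquad\text{and hence}\qquad
\E\int_0^T\rho(Y_t)\,dt\le C_p[\rho]_p .
\end{equation}
In the first inequality, $\rho$ may be $\cF_{\tau_n}$-measurable.
\end{lem}
\begin{proof}
Apply \eqref{eq:ito} to a smooth function of $y$ equal to $1$ on $\partial G$ and to $0$ on $K$. Each jump lowers it by $1$, so $\eta^2\E\cN\le C$. Applying \eqref{eq:ito} to $e^{Cy_1}$ gives $\E[\tau_{n+1}-\sigma|\cF_\sigma]\le C\eta^2$ for all stopping times $\sigma\in[\tau_n,\tau_{n+1})$. This bounds the first two conditional moments of $\delta_n$, and proves \eqref{eq:occ} for $p=\infty$.

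We prove \eqref{eq:occ} for all neighbourhoods $O$ of $K$ at once, by induction on $1/p$. Let $1/p'=\max(0,1/p-1/(2d))$, and assume the estimate for $p'$. By monotone convergence we may take $\rho\in C_c^\infty(G)$. Let $u\ge0$ solve $\cL_\vt u=-\rho$ in the ball $\mathbb B$, with $u=0$ on $\partial\mathbb B$. The global $W^{2,p}$ estimate bounds each $\partial_\vt^ku$ in $W^{2,p}(\mathbb B)\subset W^{1,p'}(\mathbb B)$ by $C[\rho]_p$. Interior estimates give the same bound in $C^1(\overline{O'})$, for a smaller neighbourhood $O'$ of $K$. By \eqref{eq:sob},
\[
\sup_{\cK\times K}u+\|u^*\|_{L^{p'}}+\sup_{O'}u^*\le C[\rho]_p .
\]
Since $u\ge0$, formula \eqref{eq:ito} and the induction hypothesis give
\[
\E_n\Big[\eta^{-2}\int_{\tau_n}^{\tau_{n+1}}\rho(Y_t)dt\Big]\le\sup_{\cK\times K}u+C\eta\,\E_n\Big[\eta^{-2}\int_{\tau_n}^{\tau_{n+1}}u^*(Y_t)dt\Big]\le C[\rho]_p .
\]
Every $p>1$ is reached in at most $2d$ steps. The estimate is a property of the conditional mean occupation measure, and can be checked on countably many $\rho$. It therefore holds for all $\rho$ simultaneously, which allows random $\rho$.
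\end{proof}

\emph{Step 4: It\^o's formula up to the boundary.}
The function $S(\psi,\chi)$ need not be continuous on $\overline G$. The process $Y$ does not see its discontinuities, however.

\begin{lem}\label{lem:bdry}
Let $u=S(\psi,\chi)$, with smooth data that may be $\cF_{\tau_n}$-measurable. Then \eqref{eq:ito} holds on $[\tau_n,\tau_{n+1})$, the bracket of $M^u$ over this interval is finite, and almost surely
\[
\lim_{t\uparrow\tau_{n+1}}u(\vt_t,Y_t)=\chi(\vt_{\tau_{n+1}},Y_{\tau_{n+1}-}).
\]
\end{lem}
\begin{proof}
By Lemmas~\ref{lem:dir} and~\ref{lem:occ}, the drift terms are integrable over the interval and $u$ is bounded. So $M^u$ has bounded paths there. It therefore converges and has a finite bracket, and the limit exists.

Let $\sigma_k$ be the first exit time from $G^k$ after $\tau_n$, so that $\sigma_k\uparrow\tau_{n+1}$. Since $|u-\chi|\le Cw$, it remains to show that $\E\,w(\vt_{\sigma_k},Y_{\sigma_k})\to0$. Let $w_i$ be the function $w$ of the domain $G^i$. It is smooth on $\overline{G^i}$ and vanishes on $\partial G^i$. Extend $w_i^*$ by $0$ outside $G^i$. By Lemma~\ref{lem:dir}, $[(w_i^*)^{3/2}]_{4/3}$ is bounded uniformly in $i$. Put $e_k=\E(\tau_{n+1}-\sigma_k)$. For $i\ge k$, formula \eqref{eq:ito}, H\"older's inequality and Lemma~\ref{lem:occ} give
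\[
\E\,w_i(\vt_{\sigma_k},Y_{\sigma_k})\le\eta^{-2}e_k+C\eta^{-1}\E\int_{\sigma_k}^{\sigma_i}w_i^*(Y_t)\,dt\le C_\eta\big(e_k+e_k^{1/3}\big).
\]
Let $i\to\infty$, so that $w_i\uparrow w$, and then let $k\to\infty$.
\end{proof}

\emph{Step 5: the corrector, and the theorem for smooth costs.}
In this step $f$ and $g$ are smooth. Lemma~\ref{lem:frozen} applies to $\cL_\vt$ with the landing map $\ell$. It gives $c(\vt)$ and a corrector $\phi(\vt,\cdot)$, which we normalize by $\phi(\vt,y_0)=0$ for a fixed $y_0\in K$. Thus
\[
\phi=S(f-c,\chi)\quad\text{with}\quad\chi=g+\phi\circ\ell,\qquad\text{and}\qquad\varphi(\theta,x)=\phi(\theta,\Psi(\theta,x)).
\]
Let $\|(f,g)\|$ be the supremum of $|f|+|\partial_\theta f|+|g|+|\partial_\theta g|+|\nabla g|$ over $\cK'\times\mathbb B$.

\begin{lem}\label{lem:corr}
The functions $c$ and $\chi$ are smooth. For $p<\infty$ and $O'\Subset G$, locally uniformly in $\vt\in\cK'$,
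\[
|c|+|\partial_\theta c|+\|\phi\|_{L^\infty}+\|\phi\|_{H^1(G)}+\|\partial_\theta\phi\|_{L^2(G)}+\|\phi\|_{W^{2,p}(O')}+\|\partial_\theta\phi\|_{W^{2,p}(O')}\le C\|(f,g)\| .
\]
\end{lem}
\begin{proof}
Consider $\Pi u=S(0,u\circ\ell)$ as an operator on $C^k(\overline O)$. The composition with $\ell$, from $C^k(\overline O)$ to $C^1(\overline{\mathbb B})$, is of class $C^{k-2}$ in $\vt$. The map $S(0,\cdot)$, from $C^1(\overline{\mathbb B})$ to $C^k(\overline O)$, is smooth in $\vt$, by the formula in Lemma~\ref{lem:dir} and interior estimates. By the proof of Lemma~\ref{lem:frozen}, and since $\Pi$ maps bounded functions to smooth ones, the map
\[
(u,c)\mapsto(u-\Pi u+cw,\ u(y_0))
\]
is a bijection of $C^k(\overline O)\times\R$. Its inverse is thus of class $C^{k-2}$ in $\vt$, and it sends $(S(f,g),0)$ to $(\phi,c)$. As $k$ is arbitrary, $c$ and $\chi$ are smooth.

The contraction property of $\Pi$ bounds $|c|$ and $\|\phi\|_\infty$. Interior estimates then bound $\phi$ in $W^{2,p}_{\rm loc}$. So $\|\chi\|_{C^1}$ is bounded in $y$, and so is $\|\phi\|_{H^1}$. Let a prime denote a derivative in $\vt$. Differentiating $\phi=\chi+R(f-c+\cL\chi)$ gives
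\begin{equation}\label{eq:diff}
\phi'-\Pi\phi'+c'w=R(f'+\cL'\phi)+S\big(0,\ g'+(\nabla\phi\circ\ell)\cdot\ell'\big).
\end{equation}
Here $\cL'\phi$ is bounded in $H^{-1}(G)$ and in $L^p_{\rm loc}$. So the right side is bounded in $L^2(G)$ and on compact sets. The contraction property bounds $c'$ and $\sup_K|\phi'|$. Then \eqref{eq:diff} bounds $\phi'$ in $L^2(G)$, and the equation $\cL\phi'=c'-f'-\cL'\phi$ bounds it in $W^{2,p}_{\rm loc}$.
\end{proof}

Let $\Xi_t=\phi(\vt_t,Y_t)$. By Lemma~\ref{lem:bdry}, this is a bounded semimartingale whose jump at $\tau_n$ is $-g(\theta_{\tau_n},Y_{\tau_n-})$. Write $M=M^\phi$. Summing \eqref{eq:ito} over the cycles, and applying It\^o's formula to $\Xi^2$, we get
\begin{align}
\bJ_t-\int_0^tc(\vt_s)\,ds&=\eta M_t+\eta\int_0^t\cE_s\phi\,ds+O(\eta^2),\label{eq:dec}\\
\br M_t&=2\int_0^t\phi\,(f-c)\,ds+\eta^2\sum_{0<\tau_n\le t}\big(\chi^2-(\phi\circ\ell)^2\big)-2\eta\int_0^t\Xi_s\,(\cE_s\phi\,ds+dM_s)+O(\eta^2).\label{eq:sq}
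\end{align}
Lemmas~\ref{lem:dir} and~\ref{lem:occ} bound $\E\int_0^T(|\cE_s\phi|+|\partial_\vt\phi|^2)\,ds$. Taking expectations in \eqref{eq:sq}, after stopping, gives $\E\br M_T\le C$. By \eqref{eq:M} and ellipticity, for small $\eta$,
\begin{equation}\label{eq:energy}
\E\int_0^{T'}|\nabla\phi|^2ds+\E\br{N^\phi}_{T'}\le C .
\end{equation}

It follows from \eqref{eq:dec} that $\bJ\to\int_0^\cdot c(\theta_s)ds$ uniformly on $[0,T']$ in probability. This holds for all smooth costs, hence for all continuous ones. Now let $z$ be a bounded measurable process, and let $\psi$ be continuous on $\cK\times G$ with $[\sup_\cK|\psi|]_2<\infty$. Then
\begin{equation}\label{eq:avg}
\sup_{t\le T'}\Big|\int_0^tz_s\big(\psi(\vt_s,Y_s)-\pi_{\theta_s}(\psi(\theta_s,\cdot))\big)ds\Big|\to0\quad\text{in probability.}
\end{equation}
Indeed, if $\psi$ has compact support in $y$, approximate $z$ by step processes. In general, cut $\psi$ off near $\partial G$. Lemma~\ref{lem:occ}, for $Y$ and for the frozen model, makes both remainders uniformly small.

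\emph{The martingale part.} In the frozen model, take the expectation of It\^o's formula for $\Xi^2$ over one cycle started from $\fm$. This gives
\begin{equation}\label{eq:var}
\pi\big(\nabla_x\varphi^Ta\,\nabla_x\varphi\big)=2\pi\big(\phi(f-c)\big)+\nu\big(\chi^2-(\phi\circ\ell)^2\big).
\end{equation}
The left side equals $v+\alpha^Ta\alpha$. So \eqref{eq:sq} and the first-order convergence show that $\br M_t\to\int_0^t(v+\alpha^Ta\alpha)ds$ for $t\le T'$. Put $\widetilde M=M+\int_0^\cdot\alpha(\theta_s)\cdot\sqrt{a_s}\,dW_s$. By \eqref{eq:M}, \eqref{eq:energy} and \eqref{eq:avg}, we have $\br{\widetilde M}_t\to\int_0^tv\,ds$.

If $N$ is a bounded martingale, then $d\br{W,N}_s=z_s\,ds$ with $\E\int_0^T|z_s|^2ds<\infty$, and
\[
\br{\widetilde M,N}_t=\int_0^t(\alpha-\Psi_x^T\nabla\phi)\cdot\sqrt{a_s}\,z_s\,ds+O_\bP(\eta).
\]
This tends to $0$, by \eqref{eq:avg} for a truncation of $z$ and by \eqref{eq:energy} for the rest. By (S), the process $\widetilde M$ stopped at $T'$ converges stably to $\int_0^{\cdot\wedge T'}\sqrt v\,dW'$.

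\emph{The bias.} By \eqref{eq:E} and \eqref{eq:avg}, $\int_0^t\cE_s\phi\,ds$ converges to
\[
-\int_0^t\alpha\cdot b_s\,ds-\sum_{i,j}\int_0^t\kappa^{ij}_s\,\pi\big(\nabla\phi\cdot\Psi_{\theta_ix_j}+\partial_{\theta_i}\nabla\phi\cdot\Psi_{x_j}\big)ds .
\]
Moreover $\eta^{-1}(c(\vt_s)-c(\theta_s))\to\sum_{i,j}\kappa^{ij}_s\,\partial_{\kappa^{ij}}c(\theta_s)$ uniformly. To compute this derivative, integrate \eqref{eq:diff} against $\fm$. Since $f,g,\ell$ do not depend on $\kappa$, we find
\[
\partial_{\kappa^{ij}}c=\pi(\cL'\phi)=-\pi\big(\Psi_{\theta_i}\cdot\nabla^2\phi\,\Psi_{x_j}\big)
\]
in the sense of \eqref{eq:ext}, a definition that is invariant under the change of coordinates. By the chain rule,
\[
\partial_{x_j}\partial_{\theta_i}\varphi=\nabla\phi\cdot\Psi_{\theta_ix_j}+\partial_{\theta_i}\nabla\phi\cdot\Psi_{x_j}+\Psi_{\theta_i}\cdot\nabla^2\phi\,\Psi_{x_j}.
\]
The three terms therefore add up to $-\Lambda:\kappa_s$. With \eqref{eq:dec}, this proves \eqref{eq:clt} for smooth costs.

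\emph{Step 6: general costs.}
We claim that, for small $\eta$ and all smooth costs,
\begin{equation}\label{eq:apriori}
\E\sup_{t\le T'}\Big|\bJ_t-\int_0^tc(\theta_s)\,ds\Big|\le C\eta\,\|(f,g)\| .
\end{equation}
Let $\|(f,g)\|=1$, and take $\psi=f-c$ and $\chi$ at $\vt=\theta$. By Lemma~\ref{lem:corr}, the functions $\psi,\chi,\nabla\chi,\partial_\theta\psi,\partial_\theta\chi$ are bounded by $C$. On each cycle we freeze the data but not the operator:
\[
\Xi_t=u_n(\vt_t,Y_t)\ \text{ on }[\tau_n,\tau_{n+1}),\qquad u_n=S\big(\psi(\theta_{\tau_n},\cdot),\chi(\theta_{\tau_n},\cdot)\big).
\]
Lemma~\ref{lem:dir} gives $\sup|u_n|+[u_n^*]_2\le C$. Since $u_n(\theta_{\tau_n},\cdot)=\phi(\theta_{\tau_n},\cdot)$ and $\partial_\vt u_n$ is bounded on $O$, we have $\Xi_{\tau_n}=\phi(\theta_{\tau_n},Y_{\tau_n})+O(\eta)$. By Lemma~\ref{lem:bdry}, $\Xi_{\tau_{n+1}-}=\chi(\theta_{\tau_n},Y_{\tau_{n+1}-})$.

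Let $\osc_n$ be the oscillation of $\theta$ over $[\tau_n,\tau_{n+1}]$. Then the jump of $\Xi$ at $\tau_{n+1}$ is $-g+O(\eta+\osc_n)$, and $\cL u_n=c(\theta_t)-f+O(\osc_n)$ during the cycle. So \eqref{eq:dec} holds with $c(\theta_s)$ and $u_n$ in place of $c(\vt_s)$ and $\phi$, and with a further error of at most
\[
C\eta^2\sum_{\tau_n\le T}\big(\eta+(1+\delta_n)\osc_n\big).
\]
Doob's inequality and Lemma~\ref{lem:occ} give $\E_n\osc_n^2\le C\eta^2$. By the Cauchy--Schwarz inequality, this error has expectation $O(\eta)$. Lemma~\ref{lem:occ} also bounds the expected integral of $|\cE u_n|$. The formula for $\Xi^2$ gives $\E\br M_T\le C$ as before. This proves \eqref{eq:apriori}.

Costs satisfying Assumption~\ref{as:par} are limits of smooth costs for $\|\cdot\|$. By linearity, \eqref{eq:apriori} and the estimates of Lemma~\ref{lem:corr} extend to them. In particular, $\partial_\theta\varphi=\partial_\theta\phi+\nabla\phi\cdot\Psi_\theta$ lies in $L^2\cap W^{1,p}_{\rm loc}$. So $\alpha$ and $\Lambda$ are well defined, and are bounded linear functions of the costs, uniformly on compact sets of $\theta$. By \eqref{eq:var}, $\sqrt v$ is likewise a bounded seminorm of the costs. Both sides of \eqref{eq:clt} are thus continuous in the costs, uniformly in $\eta$, and \eqref{eq:clt} extends from smooth costs.

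\emph{Step 7: positivity of the variance.}
Suppose that $v(\theta)=0$. Since $G_\theta$ is connected, $\pi$ charges every open subset, so $\varphi(x)=\alpha\cdot x$ up to a constant. Then $c-f=A_\theta\varphi=U\cdot\alpha$, and \eqref{eq:corr} becomes
\[
\E^x\big[(g+\alpha\cdot\xi)(\overline X_\tau)\big]=0\qquad\text{for all }x\in G_\theta .
\]
By the strong Markov property and martingale convergence, $\alpha\cdot\xi(\overline X_\tau)=-g(\overline X_\tau)<0$ almost surely. Hence $\alpha\ne0$, and every jump of the frozen model lowers $\alpha\cdot\overline X$. The increment of $\alpha\cdot\overline X$ over a unit of time is then at most a constant plus a nondegenerate Gaussian variable. This is impossible for a bounded process. \qed

\paragraph{Proof of Theorem~\ref{th:opt}}
The map $B(\theta)$ is smooth by the implicit function theorem. Indeed, conjugate \eqref{eq:B} by $a^{1/2}$, and diagonalize $a^{1/2}Ba^{1/2}$, with eigenvalues $\mu_i>0$ and trace $\mu$. If a symmetric matrix $E$ is in the kernel of the linearized equation, it is diagonal and $(4\mu_i+\mu)E_{ii}=-\mu_i\Tr E$. Dividing and summing over $i$ gives $\Tr E=0$, so $E=0$.

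We localize so that $\theta$ stays in a compact set, and $b$ and the characteristics of $\theta$ are bounded. We use the verification function of \cite{CRT2}:
\[
w(\theta,x)=k\,\big(s-s^2/4\big),\qquad s=\min(x^TBx,2).
\]
It satisfies $0\le w\le k$, vanishes only at $0$, and equals $k$ exactly off $G_\theta$. By \eqref{eq:B}, we have $\frac12a:\nabla^2w+rD=I$ in $G_\theta$. Off $G_\theta$, we have $rD-I\ge k\,x^TBaBx\ge1/C$.

For an arbitrary strategy put $Z=X/\eta$. The function $w$ is $k$ times a $C^{1,1}$ function of the scalar $x^TBx$, so the It\^o--Tanaka formula applies between jumps. It gives, uniformly in $t$,
\begin{equation}\label{eq:slack}
\bJ_t-\int_0^tI\,ds=\cR_t-\eta\int_0^t\nabla w\cdot dX^\circ_s-\eta\int_0^t\partial_\theta\nabla w:d\br{\theta,X^\circ}_s+O_\bP(\eta^2).
\end{equation}
Here $\nabla w$ and $\partial_\theta\nabla w$ are bounded and are taken to be $0$ off $G_\theta$. The process
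\[
\cR_t=\int_0^t(rD(Z_s)-I)\mathbf 1_{\{Z_s\notin G_s\}}\,ds+\eta^2\sum_{\tau_j\le t}\big(k_{\tau_j}+w(\theta_{\tau_j},Z_{\tau_j})-w(\theta_{\tau_j},Z_{\tau_j-})\big)
\]
is nondecreasing, and it vanishes for the ellipsoid strategy.

We may assume that $\cR_T\to0$ uniformly. To see this, modify the strategy at the first time $\cR$ exceeds $\sqrt\eta$: jump to the origin, and follow the ellipsoid rule from then on. The new strategy has $\cR_T\le\sqrt\eta+C\eta^2$. It differs from the old one only where the old one has $\cR_T\ge\sqrt\eta$. By \eqref{eq:slack}, that event contributes $o(1)$ to the probability in the theorem.

Pass to a subsequence along which, almost surely, the right sides of \eqref{eq:test} and \eqref{eq:slack} tend to $0$ uniformly. Define $\pi^n$ as before, and let $\nu^n=\eta^2\sum_j\delta_{(\tau_j,Z_{\tau_j-},Z_{\tau_j})}$, with space variables in the one-point compactification of $\R^d$. By \eqref{eq:slack}, the mass of $\nu^n$ over $[s,t]$ is at most $C(t-s)+o(1)$. So limit points exist and have the form $(\pi'_t\,dt,\nu'_t\,dt)$. Since $\cR_T\to0$, the measure $\pi'_t$ is carried by $\overline G_t$, and $\nu'_t$ is carried by jumps from points $x\notin G_t$ to $0$. By \eqref{eq:test}, for almost every $t$,
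\[
\pi'_t\big(\tfrac12a_t:\nabla^2V\big)+\int\big(V(0)-V(x)\big)\,d\nu'_t=0,\qquad V\in C^2_c(\R^d).
\]
Taking $V\le1$ with $\{V=1\}=\overline G_t$ shows that the jumps start from $\partial G_t$. Next, for smooth $\psi$, take $V$ with $\frac12a_t:\nabla^2V=-\psi$ in $G_t$ and $V=0$ on $\partial G_t$. This shows that $\pi'_t(\psi)$ is proportional to $V(0)=\E^0\int_0^\tau\psi(\overline X_s)ds$. Hence $\pi'_t=\pi_{\theta_t}$.

The functions $\nabla w$ and $\partial_\theta\nabla w$ are bounded, odd in $x$, and continuous off the $\pi$-null set $\partial G_\theta$. Since $\pi$ is symmetric, their time integrals against any integrable process tend to $0$ in probability. Likewise $\int_0^t\nabla w^Ta\nabla w\,ds\to\int_0^tv\,ds$. By (S) and \eqref{eq:slack},
\[
\eta^{-1}\Big(\bJ_T-\int_0^TI\,dt-\cR_T\Big)\to\int_0^T\sqrt{v(\theta_t)}\,dW'_t\quad\text{stably.}
\]
The limit has no atoms. As $\cR_T\ge0$, with equality for the ellipsoid strategy, the theorem follows. \qed

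\paragraph{Proof of Theorem~\ref{th:rough}}
Localize as before. By Lemma~\ref{lem:corr} and Schauder estimates, $\varphi$ is smooth up to the boundary, jointly in $(\theta,x)$. Extend it smoothly. Let $\bar\theta_t=\theta_{\eta^2\lfloor t/\eta^2\rfloor}$, and let $\varpi$ bound the oscillation of $\theta$ over intervals of length $\eta^2$.

Apply It\^o's formula to $\eta^2\varphi(\bar\theta_t,Z_t)$. Its drift is $c(\theta_t)-f+O(\varpi+\eta)$, and its martingale part is $O_\bP(\eta)$. Each jump of $Z$ contributes $-\eta^2g+O(\eta^2\varpi)$, and each of the $O(\eta^{-2})$ jumps of $\bar\theta$ contributes $O(\eta^2\varpi)$. The number of jumps of $Z$ is $O_\bP(\eta^{-2})$ by \eqref{eq:mass}, which does not use separability. So the error is $O_\bP(\eta+\varpi)$, and $\varpi=O(\eta^{2H})$.

For $H\ge1/2$, sharpness follows from Theorem~\ref{th:clt} with constant $\theta$. Let $H<1/2$. Take $d=1$, $X^\circ=W$, $G=(-1,1)$, $U=0$, $\xi=-x$, $g=1$ and $f=\theta x^2$. The process $Z=Z^\eta$ does not depend on $\theta$. With $\psi(x)=x^2-1/6$, the error at time $T$ is $\int_0^T\theta_t\psi(Z_t)dt+O_\bP(\eta)$.

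Let $\eta_{n+1}=\eta_n^2$ with $\eta_1$ small, and fix $\delta>0$. Let $\psi_n(t)$ be the average of $\psi(Z^{\eta_n}_s)$ over $s\in[t-\delta\eta_n^2,t]$, with $Z_s=0$ for $s<0$. Define
\[
\theta_t=1+\sum_n\eta_n^{2H}\psi_n(t).
\]
Since $|\psi_n|\le1$ and $\psi_n$ has Lipschitz constant $2/(\delta\eta_n^2)$, this process is positive, adapted and $H$-H\"older.

Take $\eta=\eta_n$. The terms before the $n$th have $\varpi\le C\eta_n^2/\eta_{n-1}^2=C\eta_n$, so they contribute $O_\bP(\eta_n)$. The later terms contribute $O(\eta_n^{4H})$. The $n$th term contributes $\eta_n^{2H}\int_0^T\psi_n(t)\psi(Z_t)dt$. Now $\int_0^T\psi(Z_t)^2dt\to T\pi(\psi^2)>0$. Separating the windows that contain a jump from the others gives
\[
\E\int_0^T|\psi_n(t)-\psi(Z_t)|\,dt\le C\sqrt\delta .
\]
For small $\delta$, the error is therefore not $o_\bP(\eta_n^{2H})$. \qed

\paragraph{Proof of Theorem~\ref{th:sing}}
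For part 1, repeat the proof of Theorem~\ref{th:as} with $\nu^n=\delta_{(Z_t,\gamma_t)}\,dL_t$. Only the local test function behind \eqref{eq:mass} needs a new argument. Suppose that no $V\in C^2_c$ has $\gamma\cdot\nabla V(x)<0$ on the compact set $\Gamma_{t_0}$. By the Hahn--Banach theorem, some nonzero positive measure on $\Gamma_{t_0}$ annihilates all the functions $\gamma\cdot\nabla V(x)$. Adding it to $\nu_{t_0}$ contradicts separability. So such a $V$ exists. By compactness, a multiple of it, approximated in $\mathcal D$, satisfies $\gamma\cdot\nabla V\le-1$ on $\Gamma_t$ for $t$ near $t_0$.

For part 2, fix $x_0\in G_\theta$ and consider the map
\[
(\varphi,c)\mapsto\big(A_\theta\varphi-c,\ \gamma\cdot\nabla\varphi|_{\partial G_\theta},\ \varphi(x_0)\big)
\]
between the usual H\"older spaces of any order. It is Fredholm of index zero by Schauder theory \cite[Section 6.7]{GT}, and injective by Hopf's lemma. After pulling back to $G$ it depends smoothly on $\theta$. So $\varphi$ and $c$ exist and are smooth up to the boundary, and $c=\pi(f)$ when $g=0$. After localization, It\^o's formula gives
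\[
\bJ_t-\int_0^tc(\theta_s)\,ds=-\eta\int_0^t\nabla\varphi\cdot dX^\circ_s-\eta\int_0^t\partial_\theta\nabla\varphi:d\br{\theta,X^\circ}_s+O_\bP(\eta^2),
\]
with bounded continuous integrands. Applied to arbitrary smooth $f$ with $g=0$, this yields \eqref{eq:avg} for continuous $\psi$ on the closed domain. The conclusion follows from (S), as in Step~5. \qed

\end{document}
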